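\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Arg}{Arg}

\title[Properness for Delaunay circle patterns]{An elementary proof of properness for Delaunay circle patterns on complex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

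\begin{abstract}
Schlenker and Yarmola proved that the space of Delaunay circle patterns with given combinatorics and intersection angles, on complex projective surfaces of genus at least two, projects properly to Teichm\"uller space. We give a short two-dimensional proof. An angle count in the plane, the Kraus--Nehari inequality and Gr\"onwall's lemma together bound the norm of the Schwarzian derivative in terms of its own square root.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Outline of the main results}

Koebe's theorem says that a triangulation of the sphere determines a circle packing, up to M\"obius transformations. Circles also make sense on a closed oriented surface $S$ of genus at least $2$, once $S$ is given a complex projective structure. Kojima, Mizushima and Tan \cite{KMT,KMT2} conjectured that the packings with a given nerve are then parametrized by Teichm\"uller space, through the underlying complex structure. One step toward this conjecture is to show that the projection to Teichm\"uller space is proper.

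Properness was proved in \cite{KMT2} for nerves with one vertex. Schlenker and Yarmola \cite{SY} proved it for all nerves, and more generally for Delaunay circle patterns with prescribed angles. Lam \cite{Lam} treated the torus, using its affine structures. The spaces of packings and of patterns have since been shown to be manifolds \cite{BW,Sch}.

The purpose of this paper is to give a simpler proof of the theorem of Schlenker and Yarmola, stated below as Theorem \ref{tm:main}. Their proof, the only earlier one that we know, takes place in a $3$-dimensional hyperbolic end. It uses Thurston's parametrization of projective structures by grafting, a bound on the bending lamination, the Scannell--Wolf theorem \cite{SW}, and a delicate study of short geodesics on ideal polyhedral surfaces. None of these is needed here.

Instead, we compare three numbers: the length $\ell$ of the shortest developed edge near a fundamental domain, the size $\Lambda$ of the holonomy of a fixed generating set, and the $L^1$ norm $\|q\|$ of the Schwarzian derivative. Over a compact subset of Teichm\"uller space, we show that
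\[
\|q\|\ \lesssim\ 1+\log\frac1\ell\ \lesssim\ 1+\log\Lambda\ \lesssim\ 1+\sqrt{\|q\|}.
\]
The first inequality is an integrated form of the Kraus--Nehari bound, the second is a count of inscribed angles, and the third is Gr\"onwall's lemma. It follows that $\|q\|$, $\Lambda$ and $1/\ell$ are bounded, and the Schwarz lemma then produces a limiting pattern.

Several ingredients have precedents. Summing angles over the collapsing part of a pattern is Thurston's idea \cite[Section 13.7]{Th}, and Proposition \ref{pr:edges} plays the role of the ring lemma of Rodin and Sullivan \cite{RS}. Expressing intersection angles through inscribed angles is basic to the work of Rivin \cite{Ri}. Lemma \ref{lem:euler} is a form of the existence condition of Bobenko and Springborn \cite{BS}. Proposition \ref{pr:schwarzian} is analogous to known bounds on the Schwarzian in terms of bending, see \cite{BBB}, and Proposition \ref{pr:holonomy} is a standard estimate for linear differential equations. Playing quadratic against linear growth is also the mechanism behind Tanigawa's inequality \cite{Ta}, which is used in \cite{KMT2}. We prove every statement that we need, apart from textbook results and the classical facts recalled next.

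\subsection{Complex projective structures and round disks}\label{ssc:cp}

Let $\cC$ be the space of marked complex projective structures on $S$, let $\cT$ be the Teichm\"uller space, and let $f:\cC\to\cT$ be the forgetful map. A structure $\sigma\in\cC$ has a developing map $\dev:\wt S\to\CP$, which is a local homeomorphism, equivariant under the holonomy $\hol:\pi_1S\to\mathrm{PSL}(2,\bC)$. A \emph{round disk} is a subset of $\wt S$ that $\dev$ maps homeomorphically onto a closed disk of $\CP$.

We recall the Schwarzian parametrization, see \cite[Section 3]{Du}. Uniformizing $f(\sigma)$ identifies $\wt S$ with the unit disk $\bD$, on which $\pi_1S$ acts by a cocompact Fuchsian representation $\rho$. We choose this identification to depend continuously on $f(\sigma)$. The Schwarzian derivative $q=q(z)\,dz^2$ of $\dev:\bD\to\CP$ descends to $S$. The map $\sigma\mapsto(f(\sigma),q)$ is a homeomorphism from $\cC$ to the vector bundle of holomorphic quadratic differentials over $\cT$, and $\|q\|=\int_S|q|$ is a continuous norm on this bundle. The developing maps of $\sigma$ are the quotients of independent solutions of
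\begin{equation}\label{eq:ode}
u''+\tfrac12\,q\,u=0 .
\end{equation}
The \emph{normalized} developing map is $u_1/u_2$, where $u_1(0)=u_2'(0)=0$ and $u_1'(0)=u_2(0)=1$. This map and its holonomy depend continuously on $\sigma$.

The Kraus--Nehari inequality \cite{Ne} states that the Schwarzian of a univalent function on $\bD$ has modulus at most $6(1-|z|^2)^{-2}$. Applied to the inverse of $\dev$ on a round disk $D$, it gives
\begin{equation}\label{eq:nehari}
|q|\le\tfrac32\,dA_D\quad\text{in the interior of }D,
\end{equation}
where $dA_D$ is the area form of the Poincar\'e metric of $D$, of curvature $-1$.

\subsection{Delaunay circle patterns}

Our definitions are those of \cite{SY}. A cell decomposition $\eta$ of $S$ is \emph{polygonal} if its faces are polygons, its vertices have degree at least $3$, and the $1$-skeleton of its lift $\wt\eta$ to $\wt S$ has no loops or multiple edges. We identify the edges of $\eta$ with those of the dual decomposition $\eta^*$.

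\begin{definition}
Let $\cD$ be a $\pi_1S$-invariant family of round disks with finitely many orbits. A \emph{vertex} of $\cD$ is a point that lies on the boundary of at least two of the disks and in the interior of none. The family is a \emph{Delaunay circle pattern} if
\begin{enumerate}
\item there are finitely many orbits of vertices,
\item the disks cover $\wt S$,
\item each circle $\partial D$ carries a finite number $k\geq 3$ of vertices, and any two consecutive ones form the set $\partial D\cap\partial D'$ for some $D'\in\cD$.
\end{enumerate}
\end{definition}

Joining consecutive vertices on each circle defines a polygonal cell decomposition $\eta_\cD$ of $S$, up to isotopy, whose lift has one face for each disk. For the edge $e$ determined by $D$ and $D'$ in (3), we write $\theta_\cD(e)\in(0,\pi)$ for the angle between the outward normals of $D$ and $D'$.

\begin{definition}
Let $\eta$ be a polygonal cell decomposition and $\theta$ a function from its edges to $(0,\pi)$. The pair $(\eta,\theta)$ is \emph{admissible} if
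\begin{enumerate}
\item[(A1)] the sum of $\theta$ around each face of $\eta^*$ is $2\pi$,
\item[(A2)] the sum of $\theta$ exceeds $2\pi$ along every other contractible, non-backtracking closed edge path of $\eta^*$.
\end{enumerate}
\end{definition}

\subsection{The properness result}

Let $\cC_{\eta,\theta}$ be the space of pairs $(\sigma,\cD)$ such that $\cD$ is a Delaunay circle pattern on $\sigma\in\cC$ with $\eta_\cD=\eta$ and $\theta_\cD=\theta$. A sequence of pairs converges when the structures converge in $\cC$ and the disks converge in $\bD$ for the Hausdorff distance. Set $f_{\eta,\theta}(\sigma,\cD)=f(\sigma)$.

\begin{theorem}[Schlenker--Yarmola]\label{tm:main}
For every admissible pair $(\eta,\theta)$, the map $f_{\eta,\theta}:\cC_{\eta,\theta}\to\cT$ is proper.
\end{theorem}

A circle packing together with its dual circles is a Delaunay circle pattern with $\theta\equiv\pi/2$. Properness for packings with a given nerve is therefore a special case, as explained in \cite[Section 2]{SY}.

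\section{Disks and angles in Delaunay circle patterns}

\subsection{Overlapping round disks}

The following standard fact lets us work in $\CP$, although $\dev$ need not be injective.

\begin{lemma}\label{lem:disks}
Let $D$ be a round disk.
\begin{enumerate}
\item A connected set $O\subset\wt S$ that meets $D$ and satisfies $\dev(O)\subset\dev(D)$ is contained in $D$.
\item If a round disk $D'$ meets $D$, then $\dev$ is injective on $D\cup D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion of $O$ and the map $(\dev|_D)^{-1}\circ\dev$ are two lifts of $\dev|_O$ that agree at a point, so they are equal. This proves (1). Two closed disks of $\CP$ have connected intersection, so (2) follows by applying (1) to $O=D'\cap\dev^{-1}(\dev(D))$.
\end{proof}

\subsection{Patterns with given combinatorics}

Consider round disks $D_F$ and points $x_v\in\wt S$, indexed equivariantly by the faces $F$ and the vertices $v$ of $\wt\eta$, with the following properties.
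\begin{enumerate}
\item[(P1)] The disks $D_F$ cover $\wt S$.
\item[(P2)] The points $x_v$ with $v\in F$ are distinct and lie on $\partial D_F$, in the cyclic order given by $F$. If $v\notin F$, then $x_v\notin D_F$.
\item[(P3)] If an edge $e=vw$ separates $F$ from $F'$, then $\partial D_F\cap\partial D_{F'}=\{x_v,x_w\}$, and the outward normals make the angle $\theta(e)$.
\end{enumerate}
Throughout the paper we write $\Delta_F=\dev(D_F)$ and $z_v=\dev(x_v)$.

In the situation of (P3), $\dev$ is injective on $D_F\cup D_{F'}$. There is a M\"obius coordinate $\zeta$ on $\CP$, sending $\{z_v,z_w\}$ to $\{0,\infty\}$, in which
\begin{equation}\label{eq:edge}
\Delta_F=\{0\le\arg\zeta\le\pi\},\qquad
\Delta_{F'}=\{-\theta(e)\le\arg\zeta\le\pi-\theta(e)\}.
\end{equation}
By (P2), the remaining vertices of $F$ lie on the ray $\arg\zeta=\pi$, and those of $F'$ lie on the ray $\arg\zeta=-\theta(e)$. The open ray $\arg\zeta=0$ is interior to $\Delta_{F'}$. Hence \emph{every point of $D_F$ other than its vertices is interior to $D_F$ or to the disk of an adjacent face.}

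\begin{lemma}\label{lem:labels}
A pair $(\sigma,\cD)$ belongs to $\cC_{\eta,\theta}$ if and only if $\cD=\{D_F\}$ for some family satisfying {\rm(P1)--(P3)}.
\end{lemma}

\begin{proof}
Given a pattern, lift an isotopy from $\eta$ to $\eta_\cD$ to label its disks and vertices. Properties (P1)--(P3) then restate the definitions.

Conversely, by (P2) and the observation above, the vertices of the family $\cD=\{D_F\}$ are exactly the points $x_v$. So $\cD$ is a Delaunay circle pattern. By (P2) and (P3), distinct labels give distinct points and distinct disks, and the labelling is an equivariant isomorphism from $\wt\eta$ to $\wt\eta_\cD$ that respects angles. It is induced by a homeomorphism of $S$ acting trivially on $\pi_1S$, and such a homeomorphism is isotopic to the identity \cite{Ep}.
\end{proof}

The next lemma provides a round disk of definite size around each vertex.

\begin{lemma}\label{lem:vertex}
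Assume {\rm(P1)--(P3)}. Let $\beta\subset\CP$ be a closed disk that contains $z_v$ but no $z_w$ with $w$ adjacent to $v$. Then $\beta=\dev(B)$ for a round disk $B$ that contains $x_v$ and no other vertex of the pattern.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_k$ be the faces around $v$, and let $vw_i$ be the edge between $F_i$ and $F_{i+1}$. By Lemma \ref{lem:disks}, $\dev$ embeds the compact set $U=\bigcup_iD_{F_i}$ in $\CP$. Send $z_v$ to $\infty$, so that each $\Delta_{F_i}$ is a half-plane, and let $Q\subset\bC$ be the convex hull of the points $z_{w_i}$.

By (P2), $Q$ misses the interior of each $\Delta_{F_i}$. The line $\partial\Delta_{F_i}$ passes through $z_{w_{i-1}}\neq z_{w_i}$, so it contains a side of $Q$. Every corner of $Q$ is a point $z_{w_i}$, and the two sides at that corner lie on the distinct lines $\partial\Delta_{F_i}$ and $\partial\Delta_{F_{i+1}}$. Thus every side of $Q$ lies on one of these lines, and the open half-planes cover $\bC\smallsetminus Q$.

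The complement of $\beta$ is convex, so it contains $Q$. Therefore $\beta\subset\dev(U)$, and we take $B=(\dev|_U)^{-1}(\beta)$. Each point of $B$ other than $x_v$ is interior to some $D_{F_i}$, so it is not a vertex.
\end{proof}

\subsection{A consequence of the conditions on angles}

Admissibility enters the proof only through the following lemma. For a set $A$ of edges of $\eta$, let $n(A)$ be the number of faces of $\eta$ with all their sides in $A$.

\begin{lemma}\label{lem:euler}
If $(\eta,\theta)$ is admissible and $A$ is non-empty, then
\[
\delta(A):=\sum_{e\in A}\bigl(\pi-\theta(e)\bigr)-\pi\,n(A)>0 .
\]
\end{lemma}

\begin{proof}
Choose a non-empty $A$ minimizing $\delta$. No face has exactly one side outside $A$, since adding that edge to $A$ would decrease $\delta$.

Let $N$ be a regular neighborhood of the subcomplex formed by the edges in $A$, their $k$ vertices, and the $n(A)$ faces. The boundary $\partial N$ crosses once each half-edge that starts at one of the $k$ vertices and is not in $A$. Let $\theta(\partial N)$ be the sum of $\theta$ over these crossings. By (A1), we have $2\pi k=2\sum_{e\in A}\theta(e)+\theta(\partial N)$. Since $\chi(N)=k-|A|+n(A)$, this gives
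\[
2\delta(A)=\theta(\partial N)-2\pi\chi(N).
\]
We check that each component $N_0$ of $N$ makes a positive contribution. This is clear if $\chi(N_0)<0$, which includes the case $N_0=S$. It also holds if $N_0$ is an annulus. Indeed, a boundary curve crossing no edge would run around a face with all its sides in $A$, and such faces are contained in $N$.

If $N_0$ is a disk, then $\partial N_0$ defines a contractible closed edge path in $\eta^*$. It does not backtrack, because no face has exactly one side outside $A$. By (A2), it suffices to show that it does not bound a face of $\eta^*$. Suppose that it does, and lift $N_0$ to $\wt S$. The edges crossed by $\partial N_0$ are then exactly the edges at some vertex $v$. Every vertex in $N_0$ has an edge that is not crossed, so $v\notin N_0$. Then $v$ and the vertices in $N_0$ form a finite set closed under adjacency. This is impossible, since the $1$-skeleton of $\wt\eta$ is infinite and connected.
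\end{proof}

\section{Proof of Theorem \ref{tm:main}}

Fix an admissible pair $(\eta,\theta)$, and a set $\cF$ of faces of $\wt\eta$ containing one lift of each face of $\eta$. Let $G$ be the finite set of $\gamma\in\pi_1S$ such that a face in $\gamma\cF$ shares a vertex with a face in $\cF$. The letter $C$ denotes positive constants that depend only on these data.

On $\CP$ we use the chordal distance
\[
d(z,w)=\frac{|z-w|}{\sqrt{1+|z|^2}\,\sqrt{1+|w|^2}}\le1 .
\]
A matrix $g\in\mathrm{SL}(2,\bC)$ with operator norm $\|g\|$ acts as a $\|g\|^2$-bi-Lipschitz map for $d$.

Given $(\sigma,\cD)\in\cC_{\eta,\theta}$ and a developing map of $\sigma$, label the pattern as in Lemma \ref{lem:labels}. The \emph{length} of an edge $vw$ of $\wt\eta$ is $d(z_v,z_w)$. Let $\ell\in(0,1]$ be the least length of an edge with an endpoint on a face in $\cF$, and let
\[
\Lambda=\max_{\gamma\in G}\|\hol(\gamma)\|^2\ \geq 1 .
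\]

\subsection{A lower bound on edge lengths}

\begin{prop}\label{pr:edges}
For every $(\sigma,\cD)\in\cC_{\eta,\theta}$ and every developing map of $\sigma$,
\[
\log(1/\ell)\le C(1+\log\Lambda).
\]
\end{prop}

\begin{proof}
Rotations of $\CP$ change neither $\ell$ nor $\Lambda$. We may therefore assume that, for all $F\in\cF$, the circle $\partial\Delta_F$ avoids $\infty$ and $d(z_v,\infty)\geq c$ for all $v\in F$. Here $c>0$ depends only on the number of these vertices. If $a,b$ are two such points $z_v$, and $p\in\CP\smallsetminus\{a,b\}$, then
\begin{equation}\label{eq:angle}
\angle apb:=\Bigl|\Arg\frac{p-a}{p-b}\Bigr|\le\pi\,\frac{|a-b|}{|a-p|}\le\frac\pi c\,\frac{d(a,b)}{d(a,p)} .
\end{equation}

By a \emph{side} we mean a face $F\in\cF$ together with one of its edges. For a side $s$ with developed endpoints $a,b$, let $\alpha(s)=\angle ayb$, where $y$ is any other developed vertex of $F$. By the inscribed angle theorem, $\alpha(s)$ does not depend on $y$, and the sum of $\alpha$ over the sides of $F$ is $\pi$.

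Each edge $e$ of $\eta$ is covered by two sides $s,s'$, and an element $\gamma\in G$ carries the edge of $s'$ to that of $s$. Let $s$ be the shorter one and let $\ell_e$ be its length. Then $s'$ has length at most $\Lambda\ell_e$.

\smallskip
{\it Claim:} $\pi-\theta(e)\le\alpha(s)+\alpha(s')+\pi c^{-2}\Lambda\ell_e$.

\smallskip
{\it Proof of Claim:} Let $g=\hol(\gamma)$ and $p=g(\infty)$. Write $\alpha(s)=\angle ayb$ and $\alpha(s')=\angle a'y'b'$, where $g(a')=a$ and $g(b')=b$. The points $y$ and $g(y')$ are developed vertices of the two faces along the edge of $s$. By \eqref{eq:edge}, the cross ratio
\[
\frac{y-b}{y-a}\cdot\frac{g(y')-a}{g(y')-b}
=\frac{y-b}{y-a}\cdot\frac{y'-a'}{y'-b'}\cdot\frac{p-a}{p-b}
\]
has argument $\pm(\pi-\theta(e))$. The equality holds because $g$ preserves the cross ratio of $y',\infty,a',b'$. Since $|\Arg|$ is subadditive on products, we get $\pi-\theta(e)\le\alpha(s)+\alpha(s')+\angle apb$. Finally, $d(a,p)\geq d(a',\infty)/\Lambda\geq c/\Lambda$, so \eqref{eq:angle} proves the Claim.

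\smallskip
Number the edges $e_1,\dots,e_m$ of $\eta$ so that the lengths $\ell_j=\ell_{e_j}$ are non-decreasing, and put $\ell_{m+1}=1$. Fix $j\le m$ and set
\[
A=\{e_1,\dots,e_j\},\qquad \eps=\Lambda\ell_j/\ell_{j+1}.
\]
We will show that $\eps\geq1/C$, so we may assume that $\eps<1/2$. Note that every side above $A$ has length at most $\Lambda\ell_j=\eps\ell_{j+1}\le\eps$.

Suppose that $F\in\cF$ has a side that is not above $A$. That side has length at least $\ell_{j+1}$. If $s$ is a side of $F$ above $A$, with developed endpoints $a,b$, then one developed endpoint $y$ of the long side satisfies $d(a,y)\geq\ell_{j+1}/2>d(a,b)$. By \eqref{eq:angle}, $\alpha(s)=\angle ayb\le2\pi\eps/c$.

Each of the other $n(A)$ faces has angle sum $\pi$. Summing the Claim over $A$ therefore gives
\[
\sum_{e\in A}\bigl(\pi-\theta(e)\bigr)\le\pi\,n(A)+C\eps .
\]
There are finitely many possible sets $A$, so Lemma \ref{lem:euler} shows that $\eps\geq1/C$.

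Thus $\ell_j\geq\ell_{j+1}/(C\Lambda)$ for all $j$, and every side has length at least $(C\Lambda)^{-m}$. Each edge in the definition of $\ell$ is the translate of a side by an element of $G$, so $\ell\geq\Lambda^{-1}(C\Lambda)^{-m}$.
\end{proof}

\subsection{A bound on the Schwarzian derivative}

\begin{prop}\label{pr:schwarzian}
For every $(\sigma,\cD)\in\cC_{\eta,\theta}$ and every developing map of $\sigma$,
\[
\|q\|\le C\bigl(1+\log(1/\ell)\bigr).
\]
\end{prop}

\begin{proof}
By (P1), it suffices to bound $\int_{D_F}|q|$ for $F\in\cF$. In the Poincar\'e metric of $D_F$, the $k$ vertices of $F$ span an ideal polygon of area $(k-2)\pi$. By \eqref{eq:nehari}, this polygon contributes at most $\frac32(k-2)\pi$. Its complement consists of one hyperbolic half-plane $H$ for each edge $e=vw$ of $F$. In the coordinate \eqref{eq:edge}, with $\zeta(z_v)=0$ and $\zeta(z_w)=\infty$ say, we have $H=\{0<\arg\zeta<\pi/2\}$.

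Let $v'$ be a neighbor of $v$ minimizing $r=|\zeta(z_{v'})|$, and let $w'$ be a neighbor of $w$ maximizing $R=|\zeta(z_{w'})|$. Both numbers lie in $(0,\infty)$, and their quotient is the modulus of a cross ratio:
\[
\frac Rr=\frac{d(z_{w'},z_v)\,d(z_{v'},z_w)}{d(z_{w'},z_w)\,d(z_{v'},z_v)}\le\ell^{-2}.
\]

By Lemma \ref{lem:vertex}, the disk $\{|\zeta|\le r/2\}$ lifts to a round disk $B$ containing $x_v$. By Lemma \ref{lem:disks}, the part of $H$ where $|\zeta|\le r/4$ lies in $B$, inside the concentric disk of half the radius. That disk has area $4\pi/3$ for $dA_B$, so this part of $H$ contributes at most $2\pi$. The same holds for the part where $|\zeta|\geq4R$.

For any $\zeta\in H$, the Euclidean disk with center $\zeta$ and radius $|\zeta|\sin(\theta(e)/2)$ is contained in $\Delta_F\cup\Delta_{F'}$, by \eqref{eq:edge}. It lifts to a round disk in $D_F\cup D_{F'}$. Applying \eqref{eq:nehari} at its center shows that the density of $|q|$ in the coordinate $\zeta$ is at most $6\,|\zeta|^{-2}\sin^{-2}(\theta(e)/2)$. In polar coordinates, the part of $H$ where $r/4<|\zeta|<4R$ therefore contributes at most
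\[
\frac{3\pi}{\sin^2(\theta(e)/2)}\,\log\frac{16}{\ell^2}.\qedhere
\]
\end{proof}

\subsection{A bound on the holonomy}

From now on, $K\subset\cT$ is compact and developing maps are normalized as in Section \ref{ssc:cp}. Constants denoted by $C_K$ may also depend on $K$.

\begin{prop}\label{pr:holonomy}
If $f(\sigma)\in K$, then $\log\Lambda\le C_K\bigl(1+\sqrt{\|q\|}\bigr)$.
\end{prop}

\begin{proof}
As $f(\sigma)$ ranges over $K$ and $\gamma$ over $G$, the map $\phi=\rho(\gamma)$ stays in a compact subset of $\mathrm{Aut}(\bD)$. In particular $|\phi(0)|\le r$ for a fixed $r<1$. The quadratic differentials of norm $1$ over $K$ form a compact set, so $|q(z)|\le C_K\|q\|$ for $|z|\le r$. Put $t=1+\sqrt{C_K\|q\|}$.

If $u$ solves \eqref{eq:ode}, the vector $Y=(tu,u')$ satisfies $Y'=(tu',-\frac12qu)$. Hence $|Y'|\le t|Y|$ for $|z|\le r$. By Gr\"onwall's lemma along radii, $|u_i|$ and $|u_i'|$ are at most $te^t\le e^{2t}$ on this disk, for $i=1,2$.

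The functions $U_i=(u_i\circ\phi)\,(\phi')^{-1/2}$ also solve \eqref{eq:ode}, with the same Wronskian as $u_1,u_2$. Since $U_1/U_2=\dev\circ\phi$ and $U_i=U_i'(0)\,u_1+U_i(0)\,u_2$, we have
\[
\hol(\gamma)=\pm\begin{pmatrix}U_1'(0)&U_1(0)\\U_2'(0)&U_2(0)\end{pmatrix}.
\]
This matrix has determinant $1$, and its entries have modulus at most $C_Ke^{2t}$.
\end{proof}

\begin{cor}\label{cor:bounded}
The quantities $\|q\|$, $\Lambda$ and $1/\ell$ are bounded on $f_{\eta,\theta}^{-1}(K)$.
\end{cor}

\begin{proof}
The three propositions give $\|q\|\le C_K(1+\sqrt{\|q\|})$, so $\|q\|$ is bounded. Proposition \ref{pr:holonomy} then bounds $\Lambda$, and Proposition \ref{pr:edges} bounds $1/\ell$.
\end{proof}

\subsection{Proof of the main result}

Let $(\sigma_n,\cD_n)$ be a sequence in $f_{\eta,\theta}^{-1}(K)$, with disks $D_F^n$ and vertices $x_v^n$ in $\bD$. We must find a subsequence that converges in $\cC_{\eta,\theta}$. By Corollary \ref{cor:bounded}, we may assume that $\sigma_n\to\sigma$ in $\cC$, with $f(\sigma)\in K$. Then $\rho_n\to\rho$ and $\hol_n\to\hol$, and $\dev_n\to\dev$ locally uniformly on $\bD$.

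Since $1/\ell$ is bounded and $\hol_n$ converges, the length of each edge of $\wt\eta$ stays bounded away from $0$. So do the lengths of the arcs into which the vertices cut each circle $\partial\Delta_F^n$. After a diagonal extraction, each $\Delta_F^n$ converges to a closed disk $\Delta_F$ and each $z_v^n$ converges to a point $z_v$. The vertices of each face remain distinct and keep their cyclic order, and the description \eqref{eq:edge} passes to the limit.

For each $v$, choose a closed disk $\beta_v$ with $z_v$ in its interior that contains no $z_w$ with $w$ adjacent to $v$. For large $n$, Lemma \ref{lem:vertex} lifts $\beta_v$ to a round disk $B_v^n$ of $\sigma_n$ that contains $x_v^n$ and no other vertex.

\smallskip
{\it Claim 1:} For each face $F$ there is an $\eps>0$ with the following property. For large $n$, every $y\in D_F^n$ lies in a round disk $B$ whose image contains the $\eps$-ball about $\dev_n(y)$, where $B$ is either a disk of $\cD_n$ or one of the $B_v^n$ with $v\in F$.

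\smallskip
{\it Proof of Claim 1:} By \eqref{eq:edge}, the compact set $\Delta_F$ is covered by the interiors of $\Delta_F$, of the $\Delta_{F'}$ with $F'$ adjacent to $F$, and of the $\beta_v$ with $v\in F$. Choose $\eps$ so that every $3\eps$-ball centered in $\Delta_F$ lies in one of these disks. For large $n$, the $\eps$-ball about $\dev_n(y)$ then lies in $\dev_n(B)$, where $B$ is one of $D_F^n$, $D_{F'}^n$, $B_v^n$. Since $B$ meets $D_F^n$, Lemma \ref{lem:disks} shows that $y\in B$.\qed

\smallskip
{\it Claim 2:} Along a subsequence, each $D_F^n$ converges to a round disk $D_F$ of $\sigma$ with image $\Delta_F$, and each $x_v^n$ converges to a point $x_v\in\bD$.

\smallskip
{\it Proof of Claim 2:} Let $g_F^n:\Delta_F^n\to D_F^n\subset\bD$ be the inverse of $\dev_n$. By Claim 1, near each point it agrees with a holomorphic map from the $\eps$-ball about that point to $\bD$. By the Schwarz lemma, its derivative, measured from the spherical to the hyperbolic metric, is bounded independently of $n$. So the hyperbolic diameter of $D_F^n$ is bounded.

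Joining $v$ to $\gamma v$ by a chain of faces, we see that the hyperbolic distance from $x_v^n$ to $\rho_n(\gamma)x_v^n$ is bounded for each $v$ and each $\gamma\in\pi_1S$. An accumulation point of $(x_v^n)$ on $\partial\bD$ would therefore be fixed by the whole cocompact group $\rho(\pi_1S)$, which is impossible. Hence, for each $F$, the disks $D_F^n$ stay in a compact subset of $\bD$.

Identify $\Delta_F^n$ with $\Delta_F$ by M\"obius transformations tending to the identity. By the Arzel\`a--Ascoli theorem and a diagonal extraction, each $g_F^n$ converges uniformly to a continuous map $g_F:\Delta_F\to\bD$, and $\dev\circ g_F$ is the identity. Take $D_F=g_F(\Delta_F)$, and $x_v=g_F(z_v)$ for $v\in F$.\qed

\smallskip
It remains to verify (P1)--(P3) for the limiting family, which is equivariant. The projections of the finitely many disks $D_F^n$ with $F\in\cF$ cover $S$, and so do their Hausdorff limits. This is (P1). Property (P3) follows from \eqref{eq:edge} and Lemma \ref{lem:disks}, and we have already seen the first half of (P2).

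For the second half, suppose that $x_v\in D_F$. Choose $y_n\in D_F^n$ converging to $x_v$, and let $B_n\ni y_n$ be the round disk given by Claim 1. The segment from $y_n$ to $x_v^n$ shrinks to $x_v$, so for large $n$ it develops into the interior of $\dev_n(B_n)$. By Lemma \ref{lem:disks}, $x_v^n$ is interior to $B_n$. Then $B_n$ is not a disk of $\cD_n$, so $B_n=B_w^n$ for some $w\in F$. The only vertex in that disk is $x_w^n$, and hence $v=w\in F$.

By Lemma \ref{lem:labels}, the limit belongs to $\cC_{\eta,\theta}$. Thus $f_{\eta,\theta}^{-1}(K)$ is compact, and Theorem \ref{tm:main} is proved.\qed

\end{document}
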